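# SHARP MEAN FIELD APPROXIMATION OF MULTIPLE TCP CONNECTIONS THROUGH A RED OR TAIL-DROP BUFFER

Claude

*Autonomous unpublished manuscript*

TCP connections sharing a bottleneck interact through its loss probability and its queueing delay. McDonald and Reynier [*Ann. Appl. Probab.* **16** (2006) 244–294] proved that a fluid model of $N$ such connections has a deterministic limit, for finitely many propagation delays and bounded initial windows. The loss probability jumps when the buffer fills, and their theorem gives no rate.

We prove convergence for an arbitrary distribution of delays bounded away from zero, assuming only a first moment for the windows. With a second moment the error is $O(N^{-1/2})$, however the queue meets the ends of the buffer. Neither the rate nor the moment condition can be improved. We identify the limit of the rescaled error, which need not be Gaussian. Finally, we show that convergence uniformly in time is false: for every RED profile and every large enough bandwidth-delay product, the mean-field queue can oscillate forever while each finite system tends to equilibrium.

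**1. Introduction.** Consider $N$ long file transfers passing through one router with link rate $NL$. Each source adds one packet to its window per round trip time (RTT), and halves the window one RTT after losing a packet. Under RED (Random Early Detection), the router discards a fraction $F(q)$ of the traffic when the queue per connection is $q$. When $q$ reaches its maximum $b$, the router also discards whatever does not fit. Tail-drop is the case $F=0$.

We study the fluid model of this system introduced in [2] and analyzed in [12]. The equations are recalled in Section 2. The notation is as follows:

- $W_n^N(t)$ and $R_n^N(t)$ are the window and the RTT of connection $n$.
- $Q^N(t)$ is the queue per connection, $K^N(t)$ is the loss probability and $S^N=N^{-1}\sum_nW_n^N/R_n^N$ is the average transmission rate.
- The *type* $\theta_n=(\tau_n,w_n)$ of connection $n$ consists of its propagation delay and its initial window. We write $\mu^N$ for the average of the laws of $\theta_1,\dots,\theta_N$. For deterministic types this is their histogram.

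Let $S,Q,K$ be the corresponding deterministic quantities in the mean-field system with type distribution $\mu$. Let $W_n$ be the window that connection $n$ would have in this environment, with the same type and the same Poisson noise. The $W_n$ are independent. Let $\kappa_n$ be the first time at which exactly one of $W_n^N$ and $W_n$ is halved. We measure the error by

$$
\begin{aligned}
D_N(T)=E\Big[&\sup_{t\le T}|Q^N-Q|+\int_0^T\big(|S^N-S|+|K^N-K|\big)\,dt\\
&+\frac1N\sum_{n=1}^N\Big(\sup_{t\le T}|W_n^N-W_n|+\chi\{\kappa_n\le T\}\Big)\Big].
\end{aligned}
$$

We compare type distributions by

$$
d(\nu,\mu)=\inf E\big[\bar a\,\min\{1,\ |w-\tilde w|+\bar a|\tau-\tilde\tau|\}\big],\qquad \bar a=1+\max(w,\tilde w),
$$

where the infimum is over couplings of $(\tau,w)\sim\nu$ and $(\tilde\tau,\tilde w)\sim\mu$. For bounded windows, $d$ is at most a constant times the Wasserstein distance.

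THEOREM 1. *Under Assumptions 1 and 2 of Section 2, the $N$-particle system and the mean-field system have unique solutions.*

(i) *If $\mu^N\to\mu$ weakly and $\int w\,d\mu^N\to\int w\,d\mu$, then $D_N(T)\to0$ for every $T$.*

(ii) *If $\int(1+w)^2d\mu^N\le m$ and $\int(1+w)\,d\mu\le m$, then for every $T>0$*

$$
D_N(T)\le(2+T)^{c(1+T)}\big(N^{-1/2}+d(\mu^N,\mu)\big),\tag{1.1}
$$

*where $c$ depends only on $m,L,b,F$ and the lower bound on the delays.*

Part (i) contains Theorem 1 of [12]; see Section 4.2. The term $d$ in (1.1) vanishes for i.i.d. types with law $\mu$. It also vanishes for deterministic types if the mean-field system starts from their histogram. Section 5.3 shows that the order $N^{-1/2}$ is attained and that the second moment is needed.

Two further results are stated in Section 2.3. Theorem 2 gives the limit law of the error at scale $N^{-1/2}$, with no condition on how the queue meets the boundary. Theorem 3 concerns the time horizon. When $d=0$, (1.1) justifies the mean-field approximation up to times $o(\log N/\log\log N)$. We do not know the longest such horizon, but Theorem 3 shows that the approximation is not uniform in time.

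The closest earlier work is [12]. It is observed there that Gronwall's inequality gives a rate for Gentle RED, whose loss probability is a Lipschitz function of the queue. RED itself is treated by a qualitative study of the visits to the boundary. Central limit theorems for time-slotted RED models appear in [15, 16]. Graham and Robert [7] treat networks with several nodes, without feedback delay or a buffer equation, under exponential or Gaussian moment conditions. Oscillations have been studied in reduced deterministic models, for instance in [1, 11], and through approximate linearization of the mean-field equations in [13]. It is known from other models that an ergodic particle system can have an oscillating limit [3]. Theorem 3 proves this for the exact equations of [12].

Section 2 constructs the two systems. Section 3 estimates how one connection depends on the total traffic, and Section 4 deduces Theorem 1. Theorems 2 and 3 are proved in Sections 5 and 6.

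As in [7, 12, 14], we couple the particles with independent copies. As in Section 4.2 of [12], we use the delay to advance in time. Our proof, however, never locates the times at which the buffer fills. Although $K$ is discontinuous as a function of $Q$, it is Lipschitz as a function of $S$ in $L^1$. This is a version of the classical $W^{1,1}$ estimate for the play and stop operators of hysteresis theory [5]. Applied to time shifts, it also shows that $K$ has bounded variation, which controls the error due to the variable delay.

**2. The $N$-particle system and its limit.**

2.1. *The model.* Fix $L,b,\tau_*>0$ and $q_0\in[0,b]$.

ASSUMPTION 1. The function $F:[0,b]\to[0,1]$ is nondecreasing and Lipschitz, and $F<1$ on $[0,b)$. Types lie in $[\tau_*,\infty)\times[0,\infty)$. At negative times the queue is $q_0$, the loss probability is $F(q_0)$ and each window has its initial value.

This covers RED, Gentle RED and tail-drop. For RED, $b$ and $F(b)$ are the $q_{\max}$ and $p_{\max}$ of [12].

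ASSUMPTION 2. For each $N$, the types $\theta_1,\dots,\theta_N$ are independent, and independent of the driving Poisson processes. The variable $w$ is integrable under $\mu^N$ and $\mu$.

We first describe the response to prescribed traffic. An *input* is a locally bounded Borel function $S:[0,\infty)\to[0,\infty)$ that is positive almost everywhere.

*The queue.* Given an input, $Q$ is the absolutely continuous function with values in $[0,b]$ such that $Q(0)=q_0$ and, almost everywhere,

$$
\dot Q=S(1-K)-L+\big(S(1-K)-L\big)^-\chi\{Q=0\}.\tag{2.1}
$$

Here $K=F(Q)$ if $Q<b$, and $K=\max\{F(b),1-L/S\}$ if $Q=b$. Since $\dot Q=0$ a.e. on $\{Q=0\}\cup\{Q=b\}$, this is equivalent to

$$
\dot Q=S(1-F(Q))-L-\zeta,\qquad \zeta\ge0\text{ on }\{Q>0\},\quad\zeta\le0\text{ on }\{Q<b\}.\tag{2.2}
$$

Moreover, almost everywhere,

$$
K=F(Q)+\frac{\zeta^+}{S\vee L},\qquad\zeta^+\le S.\tag{2.3}
$$

Equation (2.2) says that $Q=\Gamma(y)$, where $\Gamma$ is the Skorohod reflection map on $[0,b]$ and

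$$
y(t)=q_0+\int_0^t\big[S(1-F(Q))-L\big]\,ds.
$$

The map $\Gamma$ is causal and Lipschitz for the uniform norm [8], and hence preserves Lipschitz paths. Picard iteration therefore gives a unique solution.

*The round trip time.* Put $g(s)=s+Q(s)/L$. Almost everywhere, $\dot g=1$ at negative times and on the boundary, and $\dot g=S(1-F(Q))/L$ otherwise. Thus $g$ is a locally Lipschitz increasing bijection of $\mathbb R$, and

$$
0<\dot g\le1+S/L\qquad\text{a.e. on }[0,\infty).\tag{2.4}
$$

For a connection with delay $\tau$, the equation $R(t)=\tau+Q(t-R(t))/L$ has the unique solution

$$
R(t)=t-\sigma(t),\qquad\sigma(t)=g^{-1}(t-\tau).
$$

We have $\tau\le R\le\tau+b/L$. The inverse image under $\sigma$ of a null set is null, so $K$ may be modified on a null set in what follows.

*The windows.* If a connection of type $(\tau,w)$ is halved at the times in a locally finite set $\omega\subset(0,\infty)$, its window is

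$$
W(t)=2^{-\#(\omega\cap(0,t])}w+\int_0^t2^{-\#(\omega\cap(u,t])}\frac{du}{R(u)}.\tag{2.5}
$$

Its transmission rate is $X=W/R$, and its halving intensity is

$$
\lambda(t)=X(\sigma(t))\,K(\sigma(t)).
$$

The random set $\omega$ is generated by a unit Poisson process $\Upsilon$ on $(0,\infty)^2$. A halving occurs at $t$ if $\Upsilon$ has a point $(t,z)$ with $z<\lambda(t)$.

*Closing the loop.* Write $X_n[S]$ for the rate obtained from the input $S$, the type $\theta_n$ and the Poisson process $\Upsilon_n$, where the $\Upsilon_n$ are independent. Write $\Phi_\mu(S)(t)=EX(t)$ for the mean rate when the type has law $\mu$. The $N$-particle system and the mean-field system are

$$
S^N=\frac1N\sum_{n=1}^NX_n[S^N],\qquad S=\Phi_\mu(S).\tag{2.6}
$$

The first is the system (2.2)–(2.4) of [12].

2.2. *Construction and a priori bounds.* On $[0,t]$, the functions $R,\lambda,W$ use the input only on $[0,t-\tau_*]$. Windows are positive for $t>0$ and are at most $w+t/\tau_*$. Hence both equations in (2.6) determine a unique input, successively on intervals of length $\tau_*$. This proves the first assertion of Theorem 1. The intensities are predictable for the filtration generated by the types and the $\Upsilon_n$.

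Fix $T$. Write $a=1+w$ and $\|f\|_t=\int_0^{t^+}|f|$. Let $\mathcal I_B$ be the set of inputs whose supremum plus total variation on $[0,T]$ is at most $B$. Constants $C$ may depend on $L,b,F,\tau_*,T$, and on $B$ when it appears. *Until the end of Section 4 they grow at most polynomially in $T$ and $B$.*

On $[0,T]$ we have $\operatorname{Var}W\le w+2T/\tau_*$. Since $\sigma$ is increasing, $\operatorname{Var}R\le2T+b/L$. Therefore, for every input and every $\omega$,

$$
\sup W+\sup X+\operatorname{Var}X+\sup\lambda\le Ca.\tag{2.7}
$$

In particular, the mean-field input lies in $\mathcal I_B$ with $B=C\int a\,d\mu$, and $S^N$ lies in $\mathcal I_B$ with $B=CN^{-1}\sum_na_n$.

2.3. *Summary of the fluctuation and long-time results.* Write $\Phi=\Phi_\mu$. Fix a $C^1$ function $\phi$ with bounded derivative. For any input $S$, put $\Psi(S)(t)=E\phi(W(t))$, where the type has law $\mu$.

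Proposition 1 in Section 5 constructs directional derivatives $Q'[h]$, $\Phi'[h]$ and $\Psi'[h]$ at the mean-field input, for every $h\in L^1[0,T]$. They need not be linear in $h$. Let $(G,G_\phi)$ be the centered Gaussian element of $L^2[0,T]^2$ with the covariance of the mean-field pair $(X,\phi(W))$.

THEOREM 2. *Suppose in addition that the types are i.i.d. with law $\mu$, that $\int w^2d\mu<\infty$, and that $F$ has one-sided derivatives everywhere, as it does for RED. Then*

$$
Z=G+\Phi'[Z]\tag{2.8}
$$

*has a unique solution in $L^1[0,T]$, and*

$$
\sqrt N\Big(S^N-S,\ \ Q^N-Q,\ \ \frac1N\sum_n\phi(W_n^N)-E\phi(W)\Big)\Rightarrow\big(Z,\ Q'[Z],\ G_\phi+\Psi'[Z]\big)
$$

*in $L^1[0,T]^3$. The second component also converges in the sense of finite-dimensional distributions.*

THEOREM 3. *Suppose $F(b)<1$.*

(i) *For every $N$ and every choice of types, the law of $(W_1^N(t),\dots,W_N^N(t),Q^N(t))$ converges in total variation as $t\to\infty$.*

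(ii) *Suppose also that $F(0)=0$, and let $q_{\min}=\max\{q:F(q)=0\}$. There is $L_0=L_0(F,b)$ with the following property. If all connections have the same delay $\tau$, and*

$$
L\tau\ge L_0,\qquad q_0=0,\qquad\int w\,d\mu\le L\tau,
$$

*then $Q$ takes both the value $0$ and a fixed positive value $q_1\ge q_{\min}$ at arbitrarily large times. Consequently,*

$$
\limsup_{t\to\infty}E|Q^N(t)-Q(t)|\ge q_1/2\qquad\text{for every }N.\tag{2.9}
$$

For tail-drop, the right side of (2.9) is half the buffer.

**3. Dependence on the input.** Tildes denote the quantities built from a second input $\tilde S$ and a second type $\tilde\theta$.

3.1. *The queue and the loss probability.*

LEMMA 1. *For any two inputs and $t\le T$,*

$$
\sup_{s\le t}|Q-\tilde Q|+\|\dot Q-\dot{\tilde Q}\|_t+\|\zeta-\tilde\zeta\|_t+\|K-\tilde K\|_t\le C\|S-\tilde S\|_t.
$$

*If $S\in\mathcal I_B$, then $K$ agrees a.e. with a function of variation at most $C$ on $(-\infty,T]$.*

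PROOF. Subtracting the equations (2.2) gives

$$
(\dot Q-\dot{\tilde Q})+(\zeta-\tilde\zeta)+\tilde S\big(F(Q)-F(\tilde Q)\big)=(S-\tilde S)(1-F(Q)).
$$

If $Q>\tilde Q$, then $Q>0$ and $\tilde Q<b$, so $\zeta\ge0\ge\tilde\zeta$. Also $F(Q)\ge F(\tilde Q)$. The case $Q<\tilde Q$ is symmetric. On $\{Q=\tilde Q\}$ the two derivatives agree a.e. In all cases,

$$
\frac d{dt}|Q-\tilde Q|+|\zeta-\tilde\zeta|+\tilde S\,|F(Q)-F(\tilde Q)|\le|S-\tilde S|\quad\text{a.e.}\tag{3.1}
$$

Integrating (3.1) and using the preceding identity bounds the first three terms. The fourth follows from (2.3), which gives

$$
|K-\tilde K|\le|F(Q)-F(\tilde Q)|+\big(|\zeta-\tilde\zeta|+|S-\tilde S|\big)/L.
$$

Inequality (3.1) does not require equal initial queues. Apply it to $Q$ and $Q(\cdot+h)$. For $S\in\mathcal I_B$ we obtain

$$
\int_0^{T-h}|\zeta(s+h)-\zeta(s)|\,ds\le|Q(h)-q_0|+Bh\le(2B+L)h.
$$

So $\zeta$ agrees a.e. with a function of variation at most $2B+L$. The last assertion now follows from (2.3). $\square$

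3.2. *The delay.* The next estimate needs no lower bound on $\dot g$.

LEMMA 2. *If $f$ has bounded variation on $(-\infty,T]$, then for $t\le T$*

$$
\|f\circ\sigma-f\circ\tilde\sigma\|_t\le C\operatorname{Var}(f)\,\big(|\tau-\tilde\tau|+\|S-\tilde S\|_{t-\tau_*}\big).
$$

PROOF. We may take $f$ right continuous. Then $|f(\sigma(u))-f(\tilde\sigma(u))|$ is at most the $|df|$-measure of the interval between $\sigma(u)$ and $\tilde\sigma(u)$. A point $s$ lies in this interval only if $s\le t-\tau_*$ and $u$ lies between $\tau+g(s)$ and $\tilde\tau+\tilde g(s)$. These $u$ form an interval of length at most $|\tau-\tilde\tau|+|Q(s)-\tilde Q(s)|/L$. Apply Fubini's theorem and Lemma 1. $\square$

3.3. *The windows.* With $\bar a=1+\max(w,\tilde w)$, put

$$
\delta(t)=|\tau-\tilde\tau|+\|S-\tilde S\|_{t-\tau_*},\qquad\xi(t)=|w-\tilde w|+\bar a\,\delta(t).
$$

LEMMA 3. *Let $S\in\mathcal I_B$ and let $\tilde S$ be any input. If both windows are built from the same set $\omega$, then for $t\le T$*

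$$
\sup_{s\le t}|W-\tilde W|+\|X-\tilde X\|_t+\|\lambda-\tilde\lambda\|_t\le C\xi(t).
$$

PROOF. We have

$$
R-\tilde R=\tau-\tilde\tau+\frac{Q\circ\sigma-Q\circ\tilde\sigma}L+\frac{(Q-\tilde Q)\circ\tilde\sigma}L.
$$

Lemmas 1 and 2 give $\|R-\tilde R\|_t\le C\delta(t)$. The bounds for $W$ and $X$ follow from (2.5) and (2.7).

Put $\psi=XK$, so that

$$
\lambda-\tilde\lambda=(\psi\circ\sigma-\psi\circ\tilde\sigma)+(\psi-\tilde\psi)\circ\tilde\sigma.
$$

By Lemma 1 and (2.7) we may assume $\operatorname{Var}\psi\le Ca$. Lemma 2 bounds the norm of the first term by $Ca\delta(t)$.

Where $\tilde\sigma<0$, the second term is at most $C(|w-\tilde w|+\bar a|\tau-\tilde\tau|)$ in absolute value. Elsewhere, substitute $u=\tilde\tau+\tilde g(s)$. By (2.4), $\dot{\tilde g}\le1+B/L+|S-\tilde S|/L$. Since $|\psi-\tilde\psi|\le C\bar a$, the contribution is at most

$$
(1+B/L)\|\psi-\tilde\psi\|_{t-\tau_*}+C\bar a\|S-\tilde S\|_{t-\tau_*}.
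$$

This is at most $C\xi(t)$, because $|\psi-\tilde\psi|\le|X-\tilde X|+C\bar a|K-\tilde K|$. $\square$

Now drive both windows by the same Poisson process. Let $\kappa$ be the first time at which exactly one of them is halved, and put

$$
\Delta(t)=\sup_{s\le t}|W-\tilde W|+\|X-\tilde X\|_t+\chi\{\kappa\le t\}.
$$

We write $E^\theta$ for expectation given all the types.

LEMMA 4. *Let $S\in\mathcal I_B$ be deterministic, and let $\tilde S$ be deterministic or equal to $S^N$. Then $\chi\{\kappa\le t\}$ has a continuous compensator $H$, and pathwise, for all $t\le T$,*

$$
H(t)\le C\xi(t),\qquad\Delta(t)\le C\xi(t)+C\bar a\,\chi\{\kappa\le t\}.\tag{3.2}
$$

*Consequently,*

$$
E^\theta\Delta(t)\le C\bar a\min\{1,E^\theta\xi(t)\}.\tag{3.3}
$$

PROOF. The time $\kappa$ is that of the first Poisson point between the graphs of $\lambda$ and $\tilde\lambda$. Thus $H(t)=\int_0^{t\wedge\kappa}|\lambda-\tilde\lambda|$. Before $\kappa$ the halving times agree. Lemma 3, applied to the halving times of $W$, therefore bounds $H(t)$, and it bounds $\Delta(t)$ on $\{\kappa>t\}$. In every case $\Delta(t)\le C\bar a$ by (2.7). This proves (3.2). Since $E^\theta\chi\{\kappa\le t\}=E^\theta H(t)$, it also proves (3.3). $\square$

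Integrating (3.3) over the types gives, for deterministic inputs with $S\in\mathcal I_B$,

$$
\|\Phi_\nu(S)-\Phi_\mu(S)\|_T\le Cd(\nu,\mu),\tag{3.4}
$$

$$
\|\Phi_\mu(S)-\Phi_\mu(\tilde S)\|_t\le C\Big(\int a^2d\mu\Big)\|S-\tilde S\|_{t-\tau_*}.\tag{3.5}
$$

**4. Convergence to the mean field.** From now on $S$ is the mean-field input.

4.1. *Proof of Theorem 1.* Let $X_n=X_n[S]$, and let $\Delta_n$ be the discrepancy of Lemma 4 between $W_n$ and $W_n^N$. Put

$$
e(t)=E^\theta\|S^N-S\|_t,\qquad\eta=\Big\|\frac1N\sum_nX_n-S\Big\|_T.
$$

Since $N^{-1}\sum_nEX_n=\Phi_{\mu^N}(S)$, (3.4) gives

$$
\eta\le\Big\|\frac1N\sum_n(X_n-EX_n)\Big\|_T+Cd(\mu^N,\mu).\tag{4.1}
$$

For a truncation level $A\ge1$, set

$$
U=\frac1N\sum_na_n^2\chi\{a_n\le A\},\qquad V=\frac1N\sum_na_n\chi\{a_n>A\}.
$$

By (3.3), $E^\theta\Delta_n(t)\le Ca_n\min\{1,a_ne(t-\tau_*)\}$. Together with (2.6), this yields

$$
\frac1N\sum_nE^\theta\Delta_n(t)\le CV+CUe(t-\tau_*),\tag{4.2}
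$$

$$
e(t)\le E^\theta\eta+CV+CUe(t-\tau_*).\tag{4.3}
$$

Here $e(t)=0$ for $t\le0$. By Lemma 1 and (4.2),

$$
D_N(T)\le C\,E\big[V+(1+U)e(T)\big].\tag{4.4}
$$

*Part* (i). The hypothesis makes $a$ uniformly integrable under the $\mu^N$, so $\sup_NEV\to0$ as $A\to\infty$. It also gives $d(\mu^N,\mu)\to0$, by Skorohod's representation theorem.

Split the independent summands in (4.1) according to whether $a_n\le A$. This gives

$$
E\eta\le C\big(AN^{-1/2}+EV+d(\mu^N,\mu)\big),
$$

so $E\eta\to0$. Take expectations in (4.3) and use $U\le A^2$. Letting $N\to\infty$ and then $A\to\infty$, we see that $Ee(t-\tau_*)\to0$ implies $Ee(t)\to0$. Hence $Ee(T)\to0$. The same two limits in (4.4) prove (i).

*Part* (ii). Take $A=\sqrt N$ and $\ell=\lceil T/\tau_*\rceil+1$. Iterating (4.3) and substituting in (4.4) gives

$$
D_N(T)\le C^{\ell}\,E\big[(E^\theta\eta+V)(1+U)^{\ell}\big].\tag{4.5}
$$

By independence and (4.1), $E\eta^2\le C(m/N+d(\mu^N,\mu)^2)$. The mean of $V$ is at most $m/\sqrt N$ and its variance is at most $m/N$.

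The variable $U$ is a sum of independent variables in $[0,1]$, and $EU\le m$. Since $e^x\le1+2x$ on $[0,1]$, we have $E\exp(U)\le\exp(2m)$. Hence

$$
E(1+U)^{2\ell}\le(2\ell)!\,\exp(1+2m).
$$

Apply the Cauchy–Schwarz inequality in (4.5). As $B$ and $C$ grow polynomially in $T$, this proves (1.1). $\square$

4.2. *The histogram of windows.*

COROLLARY 1. *Let $f(\tau,W)$ be a measurable function of a delay and a window path on $[0,T]$. Suppose $|f|\le1$ and $f$ is $1$-Lipschitz for $|\tau-\tilde\tau|+\sup|W-\tilde W|$. Then*

$$
E\Big|\frac1N\sum_nf(\tau_n,W_n^N)-Ef(\tau,W)\Big|\le D_N(T)+N^{-1/2}+Cd(\mu^N,\mu).
$$

PROOF. Replacing $W_n^N$ by $W_n$ costs at most $D_N(T)$. Replacing the resulting independent terms by their means costs at most $N^{-1/2}$. Replacing $\mu^N$ by $\mu$ costs at most $Cd(\mu^N,\mu)$, by (3.3). $\square$

With finitely many delays, $f$ may select one class and test the pair $(W(\sigma(t)),W(t))$. This gives the convergence of histograms in Theorem 1 of [12]. Compensating the jumps of $W$ gives, for $\phi\in C_b^1$ and with expectations conditional on $\tau$,

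$$
E\phi(W(t))-E\phi(w)=\int_0^tE\Big[\frac{\phi'(W(s))}{R(s)}+\big(\phi(W(s)/2)-\phi(W(s))\big)\lambda(s)\Big]ds.
$$

This is equation (1.1) of [12], and (2.1) is its queue equation.

**5. Fluctuations.** We work under the hypotheses of Theorem 2. Constants may now depend on $\mu$ and $\phi$, and we may assume $\phi(0)=0$.

5.1. *Directional derivatives.* Let $\varepsilon_j>0$ tend to zero, and let $S_j$ be inputs such that $h_j=(S_j-S)/\varepsilon_j\to h$ in $L^1[0,T]$. Such inputs exist for every $h$: take $h_j=h\chi\{\varepsilon_j|h|\le S/2\}$.

For a quantity $Y$ built from $S$, write $Y_j$ for the one built from $S_j$, and put $\nabla_jY=(Y_j-Y)/\varepsilon_j$. In this subsection constants may depend on $\sup_j\|h_j\|_T$.

PROPOSITION 1. *The functions $\nabla_jQ$ converge boundedly at every point of $[0,T]$, and $\nabla_j\Phi$ and $\nabla_j\Psi$ converge in $L^1[0,T]$. The limits $Q'[h]$, $\Phi'[h]$ and $\Psi'[h]$ depend only on $h$.*

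PROOF. The last assertion follows from the others by interleaving two sequences. We shall use the following form of Helly's theorem.

(H) Let $f_j$ be bounded in $L^1[0,t]$, and suppose $\int_0^sf_j$ converges for all $s$ in a dense set containing $t$. If $\varphi$ has one-sided limits everywhere and its discontinuities lie in that set, then $\int_0^t\varphi f_j$ converges.

Indeed, $\varphi$ is a uniform limit of step functions with steps in that set.

*The queue.* The pointwise directional differentiability of $\Gamma$ is known [4, 10]. We recall the argument, since we need it also for $Y(t)=\int_0^t\zeta^+$.

Suppose first that $\nabla_jy\to z$ uniformly. Divide $[0,T]$ into finitely many closed intervals, on each of which $Q$ avoids one of the two barriers. For large $j$, so does $Q_j$. On an interval $[t_0,t_1]$ where $Q>0$,

$$
Y(t)-Y(t_0)=\Big(\max_{t_0\le s\le t}\big[Q(t_0)+y(s)-y(t_0)-b\big]\Big)^+,
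$$

and $Q-y+Y$ is constant. On an interval where $Q<b$, $Y$ is constant and $Q$ is given by the symmetric formula.

If $f_j\to f'$ uniformly and all functions are continuous, then $[\max(f+\varepsilon_jf_j)-\max f]/\varepsilon_j$ tends to the maximum of $f'$ over the maximizers of $f$. By induction on the intervals, $\nabla_jY(t)$ and $\nabla_jQ(t)$ converge for every $t$. Call the latter limit $\Gamma'[z](t)$. Like $\Gamma$, the map $\Gamma'$ is causal and Lipschitz for the uniform norm.

In general,

$$
\nabla_jy(t)=\int_0^t\big[h_j(1-F(Q_j))-S\,\nabla_jF(Q)\big]ds.
$$

These functions are bounded and equicontinuous, by Lemma 1 and the convergence of $h_j$. Every uniform limit point satisfies

$$
z(t)=\int_0^t\big[h(1-F(Q))-S\,F'(Q;\Gamma'[z])\big]ds.\tag{5.1}
$$

Here $F'(x;v)$ is the one-sided derivative in direction $v$, with $F$ extended by constants outside $[0,b]$. It is Lipschitz in $v$. By Gronwall's inequality there is only one limit point. Thus $\nabla_jQ$ and $\nabla_jY$ converge everywhere, and $Q'[h]=\Gamma'[z]$. By Lemma 1, their variations are uniformly bounded.

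*The losses.* Let $k=K\dot g$. By (2.3),

$$
k=F(Q)+F(Q)\dot Q/L+\zeta^+/(S\vee L)\quad\text{a.e.}
$$

Lemma 1 shows that $\nabla_jk$ is bounded in $L^1$. We claim that

$$
\int_0^s\nabla_jk\quad\text{converges for every }s\le T.\tag{5.2}
$$

For the first term of $k$, use dominated convergence. The integral of the second term is $L^{-1}\int_{q_0}^{Q(s)}F$, a differentiable function of $Q(s)$. For the third term, write

$$
\nabla_j\frac{\zeta^+}{S\vee L}=\frac{\nabla_j\zeta^+}{S\vee L}-\frac{\zeta_j^+}{S_j\vee L}\cdot\frac{\nabla_j(S\vee L)}{S\vee L}.
$$

The integral of the first part converges by (H), since $S$ has bounded variation and $\nabla_jY$ converges everywhere. In the second part, the first factor is bounded and converges in measure, and the second factor converges in $L^1$. This proves (5.2).

*The round trip time.* Fix a type. Since $g_j\to g$ uniformly and $g^{-1}$ is continuous, $\sigma_j\to\sigma$ uniformly on $[0,T]$. From $g_j(\sigma_j)=g(\sigma)$ we get

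$$
\frac{g(\sigma)-g(\sigma_j)}{\varepsilon_j}=\frac{(\nabla_jQ)(\sigma_j)}L.
$$

Lemma 2, applied to $f=\nabla_jQ$, shows that the right side tends to $Q'[h](\sigma)/L$ in $L^1$. For a.e. $u$, the function $g$ has a positive derivative at $\sigma(u)$. Hence

$$
\nabla_jR=\frac{\sigma-\sigma_j}{\varepsilon_j}\ \longrightarrow\ R':=\frac{Q'[h](\sigma)}{L\,\dot g(\sigma)}\quad\text{in measure}.
$$

Computing the area between the graphs of $\sigma$ and $\sigma_j$ in the other variable gives

$$
\begin{aligned}
\|\nabla_jR\|_T&=\int_0^T\frac{|T\wedge(\tau+g_j(s))-T\wedge(\tau+g(s))|}{\varepsilon_j}\,ds\\
&\longrightarrow\frac1L\int_0^{\sigma(T)^+}|Q'[h]|\,ds=\|R'\|_T.
\end{aligned}
$$

By Scheffé's lemma, $\nabla_jR\to R'$ in $L^1$.

*A fixed set of halving times.* Fix also $\omega$. By (2.5), $\nabla_jW$ converges uniformly, with a bound independent of $\omega$. So $\nabla_jX$ converges in $L^1$, and $X_j\to X$ uniformly.

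Put $J(s)=\int_{\sigma(0)}^sXk$, and note that $\sigma_j(0)=\sigma(0)$. Then $\nabla_jJ$ vanishes for $s\le0$, while for $s>0$

$$
\nabla_jJ(s)=\int_0^s\big[k\,\nabla_jX+X\,\nabla_jk+(X_j-X)\nabla_jk\big].
$$

These functions have uniformly bounded variation. They converge at every $s$, by (5.2) and (H).

The cumulative intensity is $\Lambda(t)=\int_0^t\lambda=J(\sigma(t))$. Thus

$$
\nabla_j\Lambda=(\nabla_jJ)(\sigma_j)+\frac{J(\sigma_j)-J(\sigma)}{\varepsilon_j}.
$$

The first term converges in $L^1$ by Lemma 2. The second tends to $-\dot J(\sigma)R'$ in measure. Also $\|\nabla_j\lambda\|_T\le Ca$ by Lemma 3. Therefore, for every $\omega$,

$$
|\nabla_j\Lambda|\le Ca,\qquad\nabla_j\Lambda\text{ converges in }L^1[0,T].\tag{5.3}
$$

*Averaging over the halving times.* Keep the type fixed. Let $P$ and $P_j$ be the laws of $\omega\cap(0,T]$ under the inputs $S$ and $S_j$. By Lemma 4, $P_j\to P$ in total variation.

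Fix $t\le T$. For $u\le t$ and finite $\omega\subset(0,u]$, let $v(u,\omega)$ be the expectation of $\phi(W(t))$ when the halvings up to time $u$ are $\omega$ and later ones have intensity $\lambda$. Conditioning on the next halving gives, for a.e. $u$,

$$
\partial_uv(u,\omega)=-\lambda(u)\,\beta(u,\omega),\qquad\beta(u,\omega):=v(u,\omega\cup\{u\})-v(u,\omega).
$$

Along a path, write $\beta(u)=\beta(u,\omega\cap(0,u))$. Then $|\beta|\le Ca$, and

$$
\phi(W(t))-E\phi(W(t))=\sum_{u\in\omega,\,u\le t}\beta(u)-\int_0^t\beta\lambda\,du.
$$

Taking expectations under $P_j$ yields

$$
\frac{E_j\phi(W_j(t))-E\phi(W(t))}{\varepsilon_j}=E_j\Big[\nabla_j\phi(W(t))+\int_0^t\beta\,\nabla_j\lambda\,du\Big].\tag{5.4}
$$

The expression in brackets is bounded by $Ca^2$, so $E_j$ may be replaced by $E$ in the limit. Its first term converges for every $\omega$.

To treat the second term, we check that $\beta(\cdot,\omega)$ is Lipschitz. For $v(\cdot,\omega)$ this follows from its differential equation. Next, couple the continuations of $\omega\cup\{u\}$ and $\omega\cup\{u'\}$, where $u<u'\le t$, through one Poisson process. The first has a further halving before $u'$ with probability at most $Ca(u'-u)$. While the later halvings agree, the windows differ by at most $Ca$ on $[u,u')$ and by at most $C(u'-u)$ afterward. Since $\dot g$ is bounded, the intensities then differ by at most $Ca(u'-u)$ in $L^1$, and this bounds the probability of a disagreement. So $u\mapsto v(u,\omega\cup\{u\})$ is Lipschitz as well. Along a path, therefore, $\beta$ has one-sided limits and is discontinuous only at halving times.

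By (5.3), the predictable processes $\nabla_j\Lambda$ converge in $L^1(P\otimes du)$. Every subsequence has a further subsequence converging outside a predictable $P\otimes du$-null set. Almost surely no halving time belongs to that set, because the halvings have an intensity. For a.e. $t$, almost surely $t$ does not belong to it either. By (H) and bounded convergence, (5.4) converges along this further subsequence for a.e. $t$.

Two such subsequences can be interleaved, since they have the same limit for $\nabla_j\Lambda$. They therefore give the same limit in (5.4). Hence the whole sequence (5.4) converges in $L^1(dt)$.

*Averaging over the types.* Taking $\phi(x)=x$ and using the convergence of $\nabla_jR$, we see that the difference quotients of $EW/R$ also converge in $L^1$, for each type. By (3.3), all these difference quotients have norm at most $Ca^2$. Dominated convergence under $\mu$ completes the proof. $\square$

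5.2. *Proof of Theorem 2.* The restriction of $\Phi'[h]$ to $[0,t]$ depends only on the restriction of $h$ to $[0,t-\tau_*]$. So (2.8) has a unique solution, constructed by steps. Put

$$
Z^N=\sqrt N(S^N-S),\qquad G^N[\tilde S]=N^{-1/2}\sum_n\big(X_n[\tilde S]-\Phi(\tilde S)\big).
$$

By (2.6),

$$
Z^N=G^N[S^N]+\sqrt N\big(\Phi(S+Z^N/\sqrt N)-\Phi(S)\big).\tag{5.5}
$$

LEMMA 5. *If $(Z^N)$ is tight in $L^1[0,(t-\tau_*)^+]$, then $\|G^N[S^N]-G^N[S]\|_t\to0$ in probability. The same holds with $(\phi(W),\Psi)$ in place of $(X,\Phi)$.*

PROOF. Choose $B$ so that $S\in\mathcal I_B$ and $P(S^N\in\mathcal I_B)\to1$. Given $\gamma>0$, choose a compact set that contains each $Z^N$ with probability at least $1-\gamma$. Partition it into finitely many Borel sets $O_i$ of diameter at most $\gamma$.

For each $N$ and $i$, choose a deterministic $S_i^N\in\mathcal I_B$ with $\sqrt N(S_i^N-S)\in O_i$. If there is none, the event

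$$
\Omega_i=\{S^N\in\mathcal I_B,\ Z^N\in O_i\}
$$

is empty and we discard $i$.

The summands of $G^N[S_i^N]-G^N[S]$ are i.i.d. and centered. By (2.7) and (3.3),

$$
E\int_0^t\big|G^N[S_i^N]-G^N[S]\big|^2\le C\int a^2\min\{1,C_\gamma a/\sqrt N\}\,d\mu\longrightarrow0.\tag{5.6}
$$

Now apply Lemma 4 to $S_i^N$ and $S^N$. Let $\hat\kappa_n$ and $H_n$ be the resulting disagreement times and compensators. Define the stopping time

$$
\vartheta=t\wedge\inf\{u:\|S^N-S_i^N\|_{u-\tau_*}>\gamma/\sqrt N\}.
$$

Then $\vartheta=t$ on $\Omega_i$, and always $H_n(\vartheta)\le Ca_n\gamma/\sqrt N$. Put

$$
M=N^{-1/2}\sum_na_n\big(\chi\{\hat\kappa_n\le\vartheta\}-H_n(\vartheta)\big).
$$

The martingales in this sum have no common jumps. Hence

$$
EM^2=\frac1N\sum_nE\big[a_n^2\chi\{\hat\kappa_n\le\vartheta\}\big]\le\int a^2\min\{1,Ca\gamma/\sqrt N\}\,d\mu\longrightarrow0.
$$

On $\Omega_i$, (3.2) and (3.5) give

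$$
\|G^N[S^N]-G^N[S_i^N]\|_t\le C\gamma\,\frac1N\sum_na_n^2+C|M|.
$$

Combine this with (5.6) and the law of large numbers, for each of the finitely many $i$. We obtain

$$
\limsup_NP\big(\|G^N[S^N]-G^N[S]\|_t>C\gamma\big)\le\gamma,
$$

with $C$ independent of $\gamma$. Only the bounds (2.7), (3.2), (3.3) and (3.5) were used, and they hold equally for $\phi(W)$ and $\Psi$. $\square$

Square integrable i.i.d. variables in a separable Hilbert space satisfy the central limit theorem [9, Chapter 10]. So $G^N[S]$ and its analogue for $\phi(W)$ converge jointly to $(G,G_\phi)$ in $L^2$, hence in $L^1$.

We also use the extended continuous mapping theorem [17, Theorem 1.11.1]. If $f_N(x_N)\to f(x)$ whenever $x_N\to x$ with $x_N$ in the domain of $f_N$, then $Y_N\Rightarrow Y$ implies $f_N(Y_N)\Rightarrow f(Y)$.

Suppose that $Z^N\Rightarrow Z$ on $[0,(t-\tau_*)^+]$, jointly with the two Gaussian limits. This is vacuous for $t\le\tau_*$. Lemma 5 lets us replace $G^N[S^N]$ by $G^N[S]$ in (5.5) on $[0,t]$. The other term there depends only on $Z^N$ up to time $t-\tau_*$, and Proposition 1 allows us to apply the mapping theorem to it. Hence the joint convergence holds on $[0,t]$.

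After finitely many steps it holds on $[0,T]$. A last application of Lemma 5, Proposition 1 and the mapping theorem gives the assertions about the queue and the windows. $\square$

5.3. *Sharpness.* In the following examples $\mu^N=\mu$ and $0<q_0<b$.

*The rate.* Give all connections the same type, with $w>0$. Suppose $F$ is linear near $q_0$ and $F(q_0)>0$. For small $t>0$ we have $Z=G$ on $[0,t]$, and (5.1) gives

$$
Q'[Z](t)=\int_0^t\alpha(s)G(s)\,ds,\qquad\alpha(s)=(1-F(Q(s)))\exp\Big(-F'(q_0)\int_s^tS\Big)>0.
$$

This Gaussian variable has the variance of $\int_0^t\alpha X$. That variance is positive: a halving before $t$ has probability strictly between $0$ and $1$, and it strictly lowers the integral. By Theorem 2,

$$
\liminf_N\sqrt N\,E|Q^N(t)-Q(t)|>0.
$$

*The second moment.* Take tail-drop, a single delay $\tau$ and i.i.d. windows with average $\bar w_N$. For small fixed $t>0$, with probability tending to one,

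$$
Q^N(t)-Q(t)=\frac{t\,(\bar w_N-Ew)}{\tau+q_0/L}.
$$

By the classical converse to the central limit theorem, $\sqrt N(\bar w_N-Ew)$ is tight only if $Ew^2<\infty$. So the rate $N^{-1/2}$ fails here for every window law of infinite variance.

*A non-Gaussian limit.* In the last example, take $w$ with finite positive variance. Take $Ew$ so large that $S(0)>L$ and $Q$ first reaches $b$ at a time $t<\tau$. Then $\sqrt N(Q^N(t)-b)$ converges in law to the minimum of $0$ and a nondegenerate centered Gaussian variable.

**6. Long-time behavior.** We prove Theorem 3.

6.1. *The finite system tends to equilibrium.* Fix $N$ and the types, and omit the superscript $N$. Let $\bar R=\max_n\tau_n+b/L$. For $t\ge\bar R$, the path of the windows and the queue on $[t-2\bar R,t]$ determines $R_n$, $S$ and $K$ on $[t-\bar R,t]$. This path is therefore the state of a time-homogeneous Markov process, with transition kernels $P_t$. We verify Doeblin's condition, starting from an arbitrary state at time $0$.

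Take $A\ge2N\bar R(L+b)/(1-F(b))$. By (2.1),

$$
\text{if some window is at least }A\text{ throughout }[s,s'],\text{ then }Q=b\text{ and }K\ge\tfrac12\text{ on }[s+1,s'].\tag{6.1}
$$

*Large windows come down.* Let $\varsigma_n$ be the first time that $W_n\le A$. Enlarge $A$ so that $A\ge2\bar R/\tau_*$. For $1+\bar R\le u\le\varsigma_n$, (6.1) gives

$$
\lambda_n(u)\ge\frac{W_n(u-)-\bar R/\tau_*}{2\bar R}\ge\frac{W_n(u-)}{4\bar R}.
$$

A halving increases $1/W_n$ by $1/W_n(u-)$. On this time interval, the compensator of $1/W_n$ therefore has derivative at least

$$
\frac1{4\bar R}-\frac1{\tau_*A^2}\ge\frac1{8\bar R}
$$

for large $A$, while $0<1/W_n\le2/A$. Optional stopping gives $P(\varsigma_n>2+\bar R)\le16\bar R/A$. We take $A$ so large that this is at most $1/(2N)$.

Thus, with probability at least $1/2$, every $\varsigma_n$ is at most $2+\bar R$. On this event $W_n(u)\le A+u/\tau_*$ for all $n$ and all $u\ge2+\bar R$.

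*A common component.* Define

$$
t_1=2+2\bar R,\qquad t_2=t_1+2A\bar R+1+2\bar R,\qquad A'=A+t_2/\tau_*,
$$

$$
\ell=(A'+2)\bar R,\qquad t_3=t_2+\ell+2\bar R.
$$

On the preceding event, all intensities on $[t_1,t_3]$ are bounded by a constant $\bar\lambda$ that does not depend on the initial state.

Consider the paths on which each window $n$ is halved exactly once in $(t_1,t_3]$, at a time $t_2+u_n$ with $0<u_n<\ell$. On these paths $y_n=W_n(t_2)$ lies in $[2A,A']$ and is determined at time $t_1$. From time $t_2-2\bar R$ on, all windows are at least $A$, $Q=b$ and $K\ge1/2$. From time $t_2$ on, $R_n$ equals $r_n=\tau_n+b/L$ and $\lambda_n\ge A/(2\bar R)$.

Given the past at time $t_1$, the vector $(u_n)$ thus has a subprobability density at least $(A/2\bar R)^Ne^{-N\bar\lambda t_3}$ on $(0,\ell)^N$. Moreover,

$$
W_n(t_3)-\frac{t_3-t_2}{r_n}=\frac{y_n}2-\frac{u_n}{2r_n}.
$$

As $u_n$ ranges over $(0,\ell)$, the right side covers $(-1,0)$, whatever $y_n$ is. On $[t_3-2\bar R,t_3]$ the queue is full and window $n$ is linear with slope $1/r_n$. So the state at $t_3$ is a fixed function of the vector $(W_n(t_3))$.

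It follows that $P_{t_3}(x,\cdot)$ dominates a nonzero measure independent of the state $x$. By Doeblin's theorem, $P_{t_3}$ has a unique invariant law $\pi$, and its iterates converge to $\pi$ in total variation. For every $s$, the law $\pi P_s$ is also invariant for $P_{t_3}$, so it equals $\pi$. This proves (i).

6.2. *The mean-field queue keeps oscillating.* Rescale time so that $\tau=1$. This replaces $L$ by $L\tau$. Write $\overline W=EW$, so that $S=\overline W/R$. The constants below depend only on $F$ and $b$.

Call a time $t$ *quiet* if $Q=0$ on $[t-1,t]$ and $\overline W(t)\le L$. Time $0$ is quiet. After a quiet time, $Q=K=0$ and all windows grow at rate one until $\overline W=L$. Move the origin to that instant and put $x=W(0)$, so that $Ex=L$. We show that, whatever the law of $x$, the queue makes an excursion of fixed size and another quiet time follows.

*A comparison equation.* Let $q=0$ on $[-1,0]$ and $\dot q(t)=t-q(t-1)$ for $t\ge0$. We claim that

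$$
0<\dot q(t)<2\qquad\text{for }t>0.\tag{6.2}
$$

The function $f=\dot q-1$ equals $-1$ on $[-1,0]$ and $t-1$ on $[0,1]$. It satisfies $\dot f(t)=-f(t-1)$ for $t>0$. Suppose $t>1$ is the first positive time with $|f(t)|=1$. Then $f(t)\dot f(t)\ge0$, so $f(t)f(t-1)\le0$ and $f$ has a zero $z\in[t-1,t)$. Since $f$ is $1$-Lipschitz up to time $t$,

$$
|f(t)|\le\int_{z-1}^z|f|\le\tfrac12.
$$

This contradiction proves (6.2). In particular $q(t-1)\ge t-2$, so there is a unique $\rho\ge0$ with $q(\rho)=q_{\min}$. Put $\gamma=(q(\rho+1)-q(\rho))/4>0$.

*The overshoot.* Let $\rho_L$ be the first time $t\ge0$ with $Q(t)=q_{\min}$, and let $\rho'=\rho_L\wedge(\rho+1)$. Since $K=0$ on $[-1,\rho_L)$, no window is halved in $[0,\rho_L+1)$. On $[0,\rho'+1]$ we therefore have $R=1+O(1/L)$, $\overline W(t)=L+t+O(1/L)$, and

$$
S(t)-L=\frac{\overline W(t)-L-Q(t-R(t))}{R(t)}.
$$

This is bounded uniformly in large $L$, so $Q$ is uniformly Lipschitz on $[-1,\rho']$. Hence

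$$
S(t)-L=t-Q(t-1)+O(1/L)\qquad\text{on }[0,\rho'+1].
$$

Up to time $\rho'$, $Q$ is the reflection at zero of $\int_0^t(S-L)$, while $q$ is its own reflection. Gronwall's inequality gives $Q=q+O(1/L)$ on $[0,\rho']$. By (6.2), $\rho_L\to\rho$ as $L\to\infty$, and $S-L=\dot q+O(1/L)$ on $[0,\rho_L+1]$. For large $L$, the interval $I=[\rho_L,\rho_L+1]$ thus satisfies

$$
\int_I(S-L)\ge3\gamma,\qquad S\le L+3\ \text{ on }I.
$$

If $Q(\rho_L+1)\le q_{\min}+2\gamma$, then (2.1) gives $\int_ISK\ge\gamma$. Otherwise, since $\dot Q\le3$, the queue exceeds $q_{\min}+\gamma$ for a time at least $\gamma/3$, and $\int_IK\ge\gamma F(q_{\min}+\gamma)/3>0$. In both cases, for large $L$,

$$
\int_IK\ge\frac\gamma{2L}.\tag{6.3}
$$

*The collapse.* On $[0,\rho_L+1)$ the window is a deterministic function of $x$, and is at least $x$. Given $x$, the number of halvings in $[0,1+g(\rho_L+1)]$ is therefore Poisson. For large $L$ we have $R\le2$, so by (6.3) its mean satisfies

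$$
\int_0^{\rho_L+1}\frac WR\,K\dot g\,ds\ \ge\ \frac x2\Big(\int_IK+\frac1L\int_0^{Q(\rho_L+1)}F\Big)\ \ge\ \frac{\gamma x}{4L}.
$$

Also $1+g(\rho_L+1)\le\rho+3$ for large $L$.

A Poisson variable $\Pi$ satisfies $E2^{-\Pi}=e^{-E\Pi/2}$. Moreover $E[x\chi\{x\ge L/2\}]\ge L/2$. By (2.5), for $t\ge\rho+3$,

$$
\overline W(t)\le E\big[xe^{-\gamma x/(8L)}\big]+t\le L-\frac L2\big(1-e^{-\gamma/16}\big)+t.
$$

For large $L$ this gives $S\le\overline W\le L-b$ on $[\rho+3,\rho+5]$. The queue is then empty on $[\rho+4,\rho+5]$, and $\rho+5$ is quiet. None of the conditions on $L$ involved the law of $x$, so the cycle repeats forever.

*Conclusion.* On $[0,\rho_L+1]$ the pair $(\overline W,Q)$ solves a closed system, because no halving has yet occurred. It is therefore the same in every cycle. Let $q_1$ be the maximum of $Q$ on this interval. Then $q_1\ge q_{\min}$. Also $q_1>0$, because $S(t)=L+t$ on $[0,1]$ and $F(0)=0$. So $Q$ takes the values $0$ and $q_1$ at arbitrarily large times.

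By (i), applied conditionally on the types, $EQ^N(t)$ has a limit as $t\to\infty$. That limit is at distance at least $q_1/2$ from one of these two values. This proves (2.9). $\square$
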